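# Taking Sides: The Complexity of Games with Nested Smart Contracts

Claude

*Autonomous unpublished manuscript*

## Abstract

In a game with smart contracts (Hall-Andersen and Schwartzbach 2021), players take turns committing not to make certain moves, and each commitment may be conditioned on the text of all later ones. Every contract enlarges the game exponentially, so $k$ contracts produce a tree whose size is a tower of height $k$. For games of perfect information, computing the equilibrium outcome was conjectured to be NP-complete with three contracts. We show that it takes polynomial time for every fixed number of contracts, so the conjecture is false unless P = NP. More precisely, we solve games with $m$ nodes, $k$ contracts and any number of players in time $2^{O(k)}m^{O(1)}$. The dependence on $k$ is optimal under the Exponential Time Hypothesis, and for unbounded $k$ the problem is PSPACE-complete. The main structural step replaces each choice of a contract by a binary choice between two auxiliary adversaries. Finally, we consider contract holders with imperfect information, for whom $\Sigma_k^p$-completeness was conjectured. We find that the problem is $\Sigma_k^p$-complete for odd $k$ and $\Pi_k^p$-complete for even $k$.

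## 1 Introduction

The analysis of a protocol usually takes for granted that participants will not carry out threats that hurt themselves. This assumption fails when participants can hand their decisions to public, irrevocable programs, as they can on a blockchain. If one player has this ability, we obtain a Stackelberg game, and the complexity of such games is well studied (Conitzer and Sandholm 2006; Letchford and Conitzer 2010).

However, several players may have the ability at once, and their programs can inspect one another. The first program can then punish the second player for deploying the wrong program, including one that makes the wrong threats against the third. Hall-Andersen and Schwartzbach (2021) formalize this as a *game with smart contracts*. The model has since been used to find attacks on auctions, transaction fee mechanisms and escrow services (Landis and Schwartzbach 2023, 2024). But no efficient algorithm was known for more than two contracts, and Hall-Andersen and Schwartzbach conjectured that three contracts make the problem NP-complete, even with three players and perfect information.

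| Bob works for | Employer's move | Alice | Bob | Carol |
|---|---|---|---|---|
| Alice | low | 4 | 2 | 2 |
| Alice | high | 3 | 4 | 1 |
| Carol | share | 2 | 3 | 3 |
| Carol | keep | 1 | 1 | 4 |

*Table 1: Hiring Game.*

To see what a third contract can do, take the game in Table 1. Bob decides whether to work for Alice or for Carol. Once the work is done, Alice can pay a low or a high wage, and Carol can share or keep her profits. Without contracts, Alice would pay the low wage and Carol would keep the profits, so Bob works for the low wage. This remains true if Alice and then Bob can deploy contracts.

Now let Carol deploy a contract after the other two. Bob can commit to work for Carol exactly when her contract promises to share. Carol will then make that promise, whatever Alice has deployed. Bob is therefore guaranteed a payoff of 3, and the best Alice can do is to commit to the high wage. Thus Carol's contract changes the outcome through a threat by Bob that is never carried out.

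This game has three decision nodes. Yet once the contracts of Bob and Carol are written out, Alice's node has 54 copies, and she chooses among $3^{54}$ contracts. In this paper, we show that these contracts never need to be enumerated. To test whether the equilibrium outcome lies in a set $W$, we introduce two auxiliary players: Max wants the outcome to lie in $W$, and Min does not. We then offer each contract holder just two options, to give all her moves to Max or to give them all to Min. This replacement does not change the answer.

**Contributions.** In Section 3, we prove that the replacement is valid. It turns a perfect-information game with $m$ nodes and $k$ contracts into a tree with at most $2^km$ nodes. The contracts may be placed anywhere in the game.

Next, in Section 4, we solve the resulting trees in polynomial time. Backward induction does not apply to them, since Max and Min commit in advance while everyone else responds rationally. We obtain a $(2^km)^{6+o(1)}$ algorithm for games with contracts. In the conjectured hard case of three players and three contracts, $O(m\log^3 m)$ time suffices. We also show that the exponential dependence on $k$ is necessary under the Exponential Time Hypothesis (ETH), and that the problem with unbounded $k$ is PSPACE-complete.

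Finally, in Section 5, we allow the contract holders to have imperfect information. Hall-Andersen and Schwartzbach conjectured that this problem is $\Sigma_k^p$-complete, and left open whether it lies in that class. We prove the conjecture for odd $k$. For even $k$, we show that the problem is $\Pi_k^p$-complete instead.

### 1.1 Related Work

The model and both conjectures are due to Hall-Andersen and Schwartzbach (2021). They give a quadratic algorithm for two contracts, prove NP-completeness for one contract under imperfect information, and show PSPACE-hardness for unboundedly many contracts. For general $k$, their only algorithm builds the whole expanded tree. Our hardness proof in Section 5 adapts their construction, but finds the quantifiers in the opposite order. Landis and Schwartzbach (2024) ask which games are unaffected by contracts, and decide this efficiently for two players. We extend this to any fixed number of contracts.

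A single commitment in a game tree is studied by Letchford and Conitzer (2010) and Bošanský et al. (2017). Two nested commitments form a reverse Stackelberg game (Ho, Luh, and Olsder 1982). Towers of reaction functions go back to the metagames of Howard (1971), who characterizes their Nash equilibrium outcomes by min-max expressions. Our players instead choose their reaction functions in sequence, and we seek the subgame-perfect outcome. Simultaneous conditional commitments lead to folk theorems (Tennenholtz 2004; Kalai et al. 2010).

Two of our tools have counterparts elsewhere. The signed ranks of Section 3 have the form of the reward order for parity games (Vöge and Jurdziński 2000). The search in Section 4 repeatedly tests a balanced point of a set of candidates, an idea that Chen, Li, and Yannakakis (2024) use for fixed points of contractions. Feodorov and Haslebacher (2026) and Chen, Li, and Yannakakis (2026) combine that idea with decomposition to reduce running time. We prove the versions that we need directly.

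## 2 Preliminaries

**Game trees.** Let $O$ be a set of $\ell$ outcomes. A *tree* is either a leaf labeled by an outcome, or $i[H_1,\dots,H_d]$, a root owned by Player $i$ with subtrees $H_1,\dots,H_d$. Every outcome labels at least one leaf of the input. Following Hall-Andersen and Schwartzbach (2021), we consider pure strategies and strict preferences. Only the order of payoffs matters, so we take each utility function to be a bijection $u_i\colon O\to\{1,\dots,\ell\}$.

Backward induction gives a unique subgame-perfect outcome $\mathrm{out}(H)$. At a leaf it is the label, and at $i[H_1,\dots,H_d]$ it is Player $i$'s favorite among $\mathrm{out}(H_1),\dots,\mathrm{out}(H_d)$. We write $\mathbf 1_W$ for the indicator function of $W\subseteq O$ and $\{s\ge t\}$ for $\{o\in O: s(o)\ge t\}$.

**Contracts.** A *cut* $c$ for Player $i$ in $H$ keeps a nonempty set of children at each of her nodes. Deleting the other children, with their subtrees, gives the tree $H|c$. Let $C_i(H)$ be the tree whose root belongs to $i$ and has one subtree $H|c$ for each such cut.

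A *game with contracts* is a tree that may also contain *contract nodes*, each with one child. We write $\langle i\rangle G$ for a contract node of Player $i$ above $G$. Contract nodes are expanded from the bottom up:
$$
\mathrm{Exp}(o)=o,\qquad \mathrm{Exp}(i[G_1,\dots,G_d])=i[\mathrm{Exp}(G_1),\dots,\mathrm{Exp}(G_d)],\qquad \mathrm{Exp}(\langle i\rangle G)=C_i(\mathrm{Exp}(G)).
$$
An earlier cut can treat the copies created by later contracts differently, which is how it conditions on them. We set $\mathrm{out}(G)=\mathrm{out}(\mathrm{Exp}(G))$.

Throughout, $m$ is the number of nodes of $G$, and $k$ is the largest number of distinct players with contract nodes on one path from the root. A game is in *standard form* if it is $\langle1\rangle\cdots\langle k\rangle H$ for a tree $H$.

**The computational problem.** Equilibrium strategies are as large as the expanded tree, so the task is to compute the outcome $\mathrm{out}(G)$. The decision version used by Hall-Andersen and Schwartzbach, which we call CONTRACT VALUE, asks whether $u_1(\mathrm{out}(G))\ge\theta$ for a given $\theta$.

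We allow several leaves to carry the same outcome, but our lower bounds do not depend on this. One can give each leaf its own copy of its outcome and make the copies consecutive in every ranking. By induction on the expanded tree, the new equilibrium outcome is a copy of the old one.

## 3 From Contracts to Contests

In this section, we eliminate the contracts. A *contest* $\Gamma$ is a tree in which some nodes belong to two additional players, Max and Min. We call the remaining internal nodes *free*. Max commits to a choice $x$ of one child at each of her nodes, and Min commits to a choice $y$ of one child at each of his. The free nodes are then resolved by backward induction, giving an outcome $\mathrm{out}(\Gamma,x,y)$. Given a score $s\colon O\to\mathbb R$, Max wants $s(\mathrm{out}(\Gamma,x,y))$ to be large and Min wants it to be small.

The difficulty is that free nodes are not monotone in the score. If Max obtains a higher-scoring outcome in one subtree, the owner of the parent may switch to another. We restore monotonicity by changing the score as we descend. For a player $i$ and a set $W\subseteq O$, define the *signed rank*
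$$
\sigma_{i,W}(o)=\begin{cases}u_i(o)&\text{if }o\in W,\\-u_i(o)&\text{if }o\notin W.\end{cases}
$$
Let $F(s_1,\dots,s_d)$ be $1$ if $\max_a s_a+\min_a s_a>0$, and $0$ otherwise. The function $F$ is nondecreasing in every argument.

**Lemma 3.1.** *Player $i$'s favorite among $o_1,\dots,o_d$ lies in $W$ if and only if $F(\sigma_{i,W}(o_1),\dots,\sigma_{i,W}(o_d))=1$.*

*Proof.* Let $r$ be the utility of the favorite. If the favorite lies in $W$, the largest signed rank is $r$ and the smallest exceeds $-r$. Otherwise, the smallest is $-r$ and the largest is less than $r$. ∎

**Lemma 3.2.** *Let $f\colon\mathbb R^d\to\mathbb R$ be nondecreasing in every argument, and let $h_a\colon Y_a\to\mathbb R$ for finite nonempty sets $Y_1,\dots,Y_d$. Then*
$$\max_{y\in Y_1\times\dots\times Y_d}f(h_1(y_1),\dots,h_d(y_d))=f(\max h_1,\dots,\max h_d),$$
*and the same holds with $\min$ in place of $\max$.*

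*Proof.* Optimize each coordinate separately. ∎

Together, these lemmas show that it does not matter whether Max or Min commits first.

**Theorem 3.3.** *For every contest $\Gamma$ and score $s$,*
$$\max_x\min_y s(\mathrm{out}(\Gamma,x,y))=\min_y\max_x s(\mathrm{out}(\Gamma,x,y)).$$
*Call this number $\mathrm{val}(\Gamma,s)$, and let $\mathrm{win}(\Gamma,W)=\mathrm{val}(\Gamma,\mathbf 1_W)$. Then*
$$\mathrm{val}(\Gamma,s)\ge t\iff \mathrm{win}(\Gamma,\{s\ge t\})=1.\tag{1}$$
*If the root has subtrees $\Gamma_1,\dots,\Gamma_d$, then*
$$
\mathrm{win}(\Gamma,W)=\begin{cases}
\max_a \mathrm{win}(\Gamma_a,W)&\text{at a node of Max},\\
\min_a \mathrm{win}(\Gamma_a,W)&\text{at a node of Min},\\
F\big(\mathrm{val}(\Gamma_1,\sigma_{i,W}),\dots,\mathrm{val}(\Gamma_d,\sigma_{i,W})\big)&\text{at a free node of Player }i.
\end{cases}\tag{2}
$$

*Proof sketch.* Commitments in different subtrees are chosen independently. At a free node, Lemma 3.1 writes $\mathbf 1_W$ of the outcome as a nondecreasing function of the signed ranks coming from the subtrees. Lemma 3.2 moves both optimizations inside that function, in either order. ∎

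Complete proofs of all sketched or deferred results are in the appendix.

Note that $\mathrm{win}(\Gamma,W)$ is nondecreasing in $W$, with $\mathrm{win}(\Gamma,\emptyset)=0$ and $\mathrm{win}(\Gamma,O)=1$. We write $\Gamma\equiv\Gamma'$ if $\mathrm{win}(\Gamma,W)=\mathrm{win}(\Gamma',W)$ for all $W$. By (1), equivalent contests have the same value for every score. By (2), replacing a subtree by an equivalent one preserves equivalence.

Now observe that $F$ depends only on its largest and smallest arguments. So among all the contracts available to a player, only two matter for a given $W$. The next lemma identifies their values. For a tree $H$ and disjoint sets of players $S$ and $T$, let $H^{S,T}$ be the contest in which the nodes of $S$ are given to Max and those of $T$ to Min. We abbreviate $S\cup\{i\}$ as $S+i$.

**Lemma 3.4 (Taking sides).** *Let $c$ range over the cuts for Player $i$ in $H$. For every score $s$,*
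$$
\begin{aligned}
\max_c \mathrm{val}\big((H|c)^{S,T},s\big)&=\mathrm{val}\big(H^{S+i,T},s\big)&&\text{if }i\notin T,\\
\min_c \mathrm{val}\big((H|c)^{S,T},s\big)&=\mathrm{val}\big(H^{S,T+i},s\big)&&\text{if }i\notin S.
\end{aligned}\tag{3}
$$
*Consequently, $C_i(H)^{S,T}\equiv H^{S,T}$ if $i\in S\cup T$, and otherwise*
$$C_i(H)^{S,T}\equiv i\big[H^{S+i,T},\,H^{S,T+i}\big].$$

*Proof sketch.* If Max controls Player $i$'s nodes, she can reproduce whatever $i$ would do under any cut. Conversely, any commitment by Max at these nodes is itself a cut. This gives (3), and the equivalences follow from (2). ∎

We apply the lemma at every contract node. The *unfolding* $U_{S,T}(G)$ is the contest defined as follows.

- A leaf is unchanged.
- The unfolding of $i[G_1,\dots,G_d]$ has subtrees $U_{S,T}(G_a)$. Its root belongs to Max if $i\in S$, to Min if $i\in T$, and to $i$ otherwise.
- If $i\in S\cup T$, then $U_{S,T}(\langle i\rangle G)=U_{S,T}(G)$.
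- If $i\notin S\cup T$, then $U_{S,T}(\langle i\rangle G)=i[U_{S+i,T}(G),U_{S,T+i}(G)]$.

Each node of $G$ is copied at most $2^k$ times.

**Theorem 3.5.** *For every game with contracts $G$, we have $\mathrm{Exp}(G)^{S,T}\equiv U_{S,T}(G)$. In particular, the contest $U_{\emptyset,\emptyset}(G)$ has at most $2^km$ nodes, and*
$$\mathrm{out}(G)\in W\iff \mathrm{win}(U_{\emptyset,\emptyset}(G),W)=1.$$

*Proof.* We use induction on $G$, for all $S$ and $T$ at once. Leaves are immediate. At an ordinary node, both contests have the same owner at the root and equivalent subtrees. At $\langle i\rangle G'$, apply Lemma 3.4 with $H=\mathrm{Exp}(G')$, and then apply the induction hypothesis to the one or two contests that result. For the last claim, $\mathrm{Exp}(G)^{\emptyset,\emptyset}$ has no nodes of Max or Min, so its outcome is $\mathrm{out}(G)$. ∎

The following form of the recursion will be convenient for lower bounds.

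**Corollary 3.6.** *Let $i\notin S\cup T$ and write $\Gamma=U_{S,T}(\langle i\rangle G)=i[\Gamma^+,\Gamma^-]$. Let $D_r$ be the set of Player $i$'s $r$ worst outcomes. For every $W\subseteq O$:*

1. *$\mathrm{win}(\Gamma^+,W)\ge\mathrm{win}(\Gamma^-,W)$.*
2. *$\mathrm{win}(\Gamma,W)=1$ if and only if $\mathrm{win}(\Gamma^+,W\setminus D_r)=\mathrm{win}(\Gamma^-,W\cup D_r)=1$ for some $r\in\{0,\dots,\ell\}$.*
3. *If $i$ ranks $W$ above all other outcomes, then $\mathrm{win}(\Gamma,W)=\mathrm{win}(\Gamma^+,W)$. If she ranks $W$ below all other outcomes, then $\mathrm{win}(\Gamma,W)=\mathrm{win}(\Gamma^-,W)$.*

## 4 Perfect-Information Games

We first consider the case in which every player has a contract. Here the unfolding has only $k$ levels of free nodes, so we can evaluate (2) directly.

**Theorem 4.1.** *Let $G$ be a game in standard form whose only players are $1,\dots,k$. Then $\mathrm{out}(G)$ can be computed in time $m\cdot O(\log m)^k$. For three players and three contracts, this is $O(m\log^3m)$.*

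*Proof.* Let $\Gamma=U_{\{1\},\emptyset}(\langle2\rangle\cdots\langle k\rangle H)$. Player 1 picks the cut that maximizes $u_1$, so (3) and Theorem 3.5 give $u_1(\mathrm{out}(G))=\mathrm{val}(\Gamma,u_1)$. By (1), binary search finds this value with $O(\log m)$ evaluations of $\mathrm{win}(\Gamma,\cdot)$.

The top $k-1$ levels of $\Gamma$ consist of free nodes with two children. By (1) and (2), one evaluation at such a node needs $O(\log m)$ evaluations at its children, and each new target set takes $O(m)$ time to write down. All lower internal nodes belong to Max or Min, so an evaluation there takes $O(m)$ time. ∎

Thus the three-contract problem with three players is not NP-hard unless P = NP. One might still expect hardness when there are additional players without contracts.¹ Their free nodes can occur at every level, and nested binary searches no longer run in polynomial time. We now rule this out as well.

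¹ Such players need care even when $k=2$. In the tree $3[2[a,b],c]$, let Player 2 rank $a\succ b\succ c$ and let Player 3 rank $b\succ c\succ a$. If Players 1 and 2 have contracts, the outcome is $b$, since Player 1 has no moves. The two-contract recursion in the arXiv version of Hall-Andersen and Schwartzbach (2021) also lists $c$ as inducible by Player 1. We do not rely on that recursion.

### 4.1 Solving Arbitrary Contests

**Theorem 4.2.** *Given a contest $\Gamma$ with $N$ nodes and at most $N$ outcomes, and a set $W$, we can compute $\mathrm{win}(\Gamma,W)$ deterministically in time $N^{6+o(1)}$.*

*Proof sketch.* Make the tree binary. Max wins at a node if and only if there is a threshold that splits her target set into two targets, one for each child, both of which she can win. Raising the threshold makes the left target harder and the right target easier.

Call a node big if more than a $1/K$ fraction of the leaves lie below it. The big nodes form a tree with fewer than $K$ forks and fewer than $K$ tips. We search for the thresholds at all forks simultaneously and handle the small subtrees recursively. If a vector of thresholds fails at some tip, so does every vector that is at least as demanding along the path to that tip. By taking quantiles, we find a vector whose failure eliminates a $1/K$ fraction of the remaining candidates. Hence $O(K^2\log N)$ tests suffice.

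We take $K\approx\log N/(\log\log N)^2$. This is small enough that the quantiles can be computed by brute force in time $N^{o(1)}$. It is large enough that the recursion has depth only about $\log N/\log\log N$, so losing a polylogarithmic factor per level costs a polynomial factor overall. ∎

Our main result follows.

**Theorem 4.3.** *The equilibrium outcome of a perfect-information game with contracts can be computed in time $(2^km)^{6+o(1)}$, for any number of players and any placement of the contract nodes. This is polynomial whenever $k=O(\log m)$.*

*Proof.* Build $U_{\emptyset,\emptyset}(G)$. By Theorems 3.5 and 4.2, we can test whether $u_1(\mathrm{out}(G))\ge t$ within the stated time. Binary search over $t$ identifies the outcome. ∎

Landis and Schwartzbach (2024) call a game *Stackelberg $k$-resilient* if its equilibrium payoffs stay the same when contract nodes for any list of $k$ distinct players are placed above it. Applying Theorem 4.3 to every list gives the following.

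**Corollary 4.4.** *For $n$-player perfect-information games with strict preferences, Stackelberg $k$-resilience can be decided in time $n^k2^{O(k)}m^{O(1)}$.*

### 4.2 Many Contracts

Next we show that the dependence on $k$ in Theorem 4.3 is necessary. ETH is the hypothesis that 3-SAT on $b$ variables cannot be solved in time $2^{o(b)}$ (Impagliazzo and Paturi 2001). PSPACE-hardness was shown by Hall-Andersen and Schwartzbach (2021). We give a separate reduction that uses one contract per variable, and we add the matching upper bound.

**Theorem 4.5.** *For perfect-information games, CONTRACT VALUE is PSPACE-complete. Under ETH, it cannot be solved in time $2^{o(k)}m^{O(1)}$. Both lower bounds hold for games in standard form in which every player has a contract.*

*Proof sketch.* For membership, we evaluate (2) depth first without storing the unfolding. For hardness, we reduce from quantified Boolean formulas. Players 1 and 2 have opposed goals and evaluate the formula. Each variable has its own player, and the variable is true when that player sides with Max. A positive literal is a node of this player. A negative literal is a leaf carrying her worst outcome, which Corollary 3.6 moves into or out of the target set. Her second-worst outcome determines whether Max must win for both values of the variable or for only one. ∎

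## 5 Imperfect-Information Games

In this section, we consider games $\langle1\rangle\cdots\langle k\rangle H$ in which the contract holders may have information sets in $H$. Contracts are public, so an information set never spans two copies of $H$. A cut must keep the same actions throughout an information set.

We need a convention here, because a game with unresolved information sets may have no pure equilibrium, or several. Hall-Andersen and Schwartzbach assume a unique equilibrium, and their reductions treat a cut as fixing one action per information set. Accordingly, we require a cut to keep exactly one action at each information set that has more than one node in $H$. Let $X_i$ be the set of Player $i$'s cuts of $H$. Backward induction then assigns an outcome $g(x_1,\dots,x_k)$ to each profile in $X_1\times\dots\times X_k$.

Our upper bounds use only that $g$ is computable in polynomial time. They therefore hold under any other efficient rule for resolving the game that remains after the cuts.

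**Theorem 5.1.** *For each fixed $k\ge1$, CONTRACT VALUE for these games is $\Sigma_k^p$-complete if $k$ is odd and $\Pi_k^p$-complete if $k$ is even. Hardness holds with $k+2$ players. If $k$ is part of the input, the problem is PSPACE-complete.*

*Proof sketch.* Information sets tie different subtrees of $H$ together, so the order in which Max and Min commit now matters. Different copies of $H$ are still independent, however. We can therefore apply Lemmas 3.1 and 3.2 at the contract nodes, provided we record the sides taken as an ordered list of quantifiers. This expresses the answer as a monotone formula over statements of the form
$$Q_kx_k\cdots Q_2x_2\,\exists x_1:\ g(x_1,\dots,x_k)\in W.$$
For fixed $k$, the formula has polynomial size. Only one prefix of this form has $k$ alternating blocks, and it begins with $\exists$ exactly when $k$ is odd. For hardness, alternating preferences make this prefix the only one that matters. ∎

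The parity arises because the quantifiers appear in the reverse of the deployment order. Player 1 deploys first, but her contract sees all the others, so she effectively moves last. The hardness sketch of Hall-Andersen and Schwartzbach reads the quantifiers in deployment order. Their conclusion that *computing* the outcome is $\Sigma_k^p$-hard remains correct, since that task is insensitive to complementation. For even $k$, however, the decision problem is neither in $\Sigma_k^p$ nor many-one hard for it, unless $\Sigma_k^p=\Pi_k^p$.

## 6 Conclusion

We have determined the complexity of games with nested smart contracts. Under perfect information, each contract multiplies the running time by a constant, although it increases the size of the game exponentially. When contract holders have imperfect information, each contract adds one level of the polynomial hierarchy. For a small number of contract holders, perfect-information protocols can therefore be checked for commitment attacks in polynomial time. Our arguments use pure strategies and the absence of chance moves, and we leave randomized contracts open.

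## A Proofs for Section 3 (From Contracts to Contests)

**Proof of Theorem 3.3.** Call the max-min expression the lower value and the min-max expression the upper value. Each satisfies (1), because testing whether a number is at least $t$ commutes with max and min. It therefore suffices to prove equality for indicator scores.

We use induction on $\Gamma$. Leaves are immediate. Suppose the lower and upper values of each $\Gamma_a$ agree for every score. We show that both values of $\Gamma$ for the score $\mathbf 1_W$ equal the right side of (2). A commitment in $\Gamma$ consists of an arbitrary commitment in each $\Gamma_a$, together with a choice of child if the committing player owns the root.

Suppose Max owns the root. The lower value is
$$\max_a\max_{x_a}\min_{y_a}\mathbf 1_W(\mathrm{out}(\Gamma_a,x_a,y_a))=\max_a\mathrm{win}(\Gamma_a,W).$$
The upper value is $\min_y\max_a h_a(y_a)$, where $h_a(y_a)=\max_{x_a}\mathbf 1_W(\mathrm{out}(\Gamma_a,x_a,y_a))$. By Lemma 3.2 with $f=\max$, this also equals $\max_a\mathrm{win}(\Gamma_a,W)$. The case of Min is symmetric.

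Suppose the root is a free node of Player $i$, and let $\sigma=\sigma_{i,W}$. By Lemma 3.1,
$$\mathbf 1_W(\mathrm{out}(\Gamma,x,y))=F\Big(\big(\sigma(\mathrm{out}(\Gamma_a,x_a,y_a))\big)_{a=1}^d\Big).$$
Apply Lemma 3.2 to the inner optimization and then to the outer one. This shows that the lower value of $\Gamma$ is $F$ of the lower values of the $\Gamma_a$ for $\sigma$, and likewise for the upper values. By induction, both are $F((\mathrm{val}(\Gamma_a,\sigma))_a)$. ∎

**Proof of Lemma 3.4.** We prove the first line of (3). The second follows by exchanging Max and Min and negating $s$. Let $i\notin T$ and $v=\mathrm{val}(H^{S+i,T},s)$.

($\ge$) Let $x$ guarantee Max a score of at least $v$ in $H^{S+i,T}$. Let $c$ be the cut that keeps only the child chosen by $x$ at each node of Player $i$. In $(H|c)^{S,T}$, let Max follow $x$. Any commitment of Min in this contest extends to a commitment $y$ in $H^{S+i,T}$, and the resulting outcome is $\mathrm{out}(H^{S+i,T},x,y)$. Hence $\mathrm{val}((H|c)^{S,T},s)\ge v$.

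($\le$) By Theorem 3.3, Min has a commitment $y$ that holds the score to at most $v$ in $H^{S+i,T}$. Fix any cut $c$. Let $y'$ be the restriction of $y$ to $(H|c)^{S,T}$, and let $x'$ be any commitment of Max in that contest. Run backward induction under $(x',y')$. Define a commitment $x$ in $H^{S+i,T}$ by copying the resulting choices at all nodes of $S+i$ that survive the cut, and choosing arbitrarily elsewhere.

We claim that every surviving node has the same backward-induction outcome under $(x,y)$ as under $(x',y')$. This follows by induction from the leaves. At a node of $S+i$ or of $T$, the same surviving child is chosen in both contests. At any other surviving node, all children survive, so its owner chooses among the same outcomes.

At the root, the claim shows that $(x',y')$ has score at most $v$. Since $x'$ was arbitrary, $\mathrm{val}((H|c)^{S,T},s)\le v$. This proves (3).

The subtrees at the root of $C_i(H)^{S,T}$ are the contests $(H|c)^{S,T}$. If $i\in S$, the root belongs to Max, so (2) and (3) give $\mathrm{win}(C_i(H)^{S,T},W)=\mathrm{win}(H^{S,T},W)$. The case $i\in T$ is symmetric. Otherwise, (2) and (3) show that $\mathrm{win}(C_i(H)^{S,T},W)=1$ exactly when
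$$\mathrm{val}(H^{S+i,T},\sigma_{i,W})+\mathrm{val}(H^{S,T+i},\sigma_{i,W})>0.$$
By (2), this is also the condition for $i[H^{S+i,T},H^{S,T+i}]$. ∎

**Proof of Corollary 3.6.** By Theorem 3.5 and (3), $\mathrm{val}(\Gamma^+,s)$ and $\mathrm{val}(\Gamma^-,s)$ are the maximum and the minimum of the same set of numbers. So the first is at least the second for every $s$, which gives part 1.

For part 2, let $\sigma=\sigma_{i,W}$ and $v^\pm=\mathrm{val}(\Gamma^\pm,\sigma)$. These are integers with $v^+\ge v^-$. By (2), $\mathrm{win}(\Gamma,W)=1$ if and only if $v^++v^-\ge1$. This holds if and only if some $r\in\{0,\dots,\ell\}$ satisfies $v^+\ge r+1$ and $v^-\ge-r$. Indeed, if the sum is at least $1$, then $v^+\ge1$ and we can take $r=v^+-1$. Now apply (1), using $\{\sigma\ge r+1\}=W\setminus D_r$ and $\{\sigma\ge-r\}=W\cup D_r$.

For part 3, first let $W$ be at the top of Player $i$'s ranking. The condition in part 2 implies $\mathrm{win}(\Gamma^+,W)=1$ by monotonicity. Conversely, if $\mathrm{win}(\Gamma^+,W)=1$, the condition holds with $D_r=O\setminus W$.

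Now let $W$ be at the bottom. If the condition holds, then $W\setminus D_r\ne\emptyset$. Hence $D_r\subseteq W$, and so $\mathrm{win}(\Gamma^-,W)=1$. Conversely, if $\mathrm{win}(\Gamma^-,W)=1$, the condition holds with $r=0$ by part 1. ∎

## B Proofs for Section 4 (Perfect-Information Games)

### B.1 Proof of Theorem 4.2

First suppress all nodes with one child, and replace each node with more than two children by a binary tree of nodes with the same owner. At free nodes, this does not change the outcome of any pair of commitments. At nodes of Max and Min, it preserves equivalence by (2). Order the children $L,R$ of each node so that $L$ has at least as many leaves as $R$. We identify a node with the contest rooted at it. Let $I=\{-\ell,\dots,\ell\}$.

**Splitting a target.** For an internal node $v$, a set $W\subseteq O$ and a threshold $t\in I$, define
$$
\big(A_v(W,t),B_v(W,t)\big)=\begin{cases}
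(\{\sigma_{i,W}\ge t\},\{\sigma_{i,W}\ge1-t\})&\text{if $v$ is a free node of Player $i$},\\
(W,W)&\text{if $v$ belongs to Min},\\
(O,W)&\text{if $v$ belongs to Max and }t\le0,\\
(W,O)&\text{if $v$ belongs to Max and }t>0.
\end{cases}
$$
Both sets are nondecreasing in $W$. The set $A_v$ is nonincreasing in $t$, and $B_v$ is nondecreasing in $t$. By (1) and (2),
$$
\mathrm{win}(v,W)=1\iff\exists t\in I:\ \mathrm{win}(L,A_v(W,t))=\mathrm{win}(R,B_v(W,t))=1.\tag{4}
$$
For the forward direction at a free node, take $t=\mathrm{val}(L,\sigma_{i,W})$.

Let $t^*$ be the least $t\in I$ with $\mathrm{win}(R,B_v(W,t))=1$, and let $P_v(W)=A_v(W,t^*)$. If there is no such $t$, let $P_v(W)=\emptyset$. By (4) and monotonicity in $t$,
$$\mathrm{win}(v,W)=\mathrm{win}(L,P_v(W)).\tag{5}$$
Enlarging $W$ can only decrease $t^*$, so $P_v$ is nondecreasing in $W$. Binary search computes $P_v(W)$ with $O(\log N)$ evaluations of $\mathrm{win}(R,\cdot)$.

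**Certificates.** Fix an integer $K\ge2$ for the whole recursion. Consider a call on a contest with $\nu$ leaves and target $W$. A node is *big* if it has more than $\nu/K$ leaves, and *small* otherwise. The big nodes form a subtree containing the root. A big node is a *fork*, a *link* or a *tip* according to whether it has two, one or no big children. The big child of a link is its left child. Tips have disjoint sets of leaves, so their number $q$ is less than $K$. There are $q-1$ forks.

A vector $z\in I^{q-1}$, indexed by the forks, assigns a target $W_v(z)$ to every big node $v$:

- The root receives $W$.
- A fork $v$ passes $A_v(W_v(z),z_v)$ to its left child and $B_v(W_v(z),z_v)$ to its right child.
- A link $v$ passes $P_v(W_v(z))$ to its left child.

We say that $z$ *fails* at a tip $\tau$ if $\mathrm{win}(\tau,W_\tau(z))=0$. We call $z$ a *certificate* if it fails at no tip. Then Max wins $W$ if and only if a certificate exists. This follows by induction over the big nodes, using (4) at forks and (5) at links, since the two subtrees of a fork use disjoint coordinates of $z$.

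To test a given $z$, we compute the targets from the top down. A tip that is a leaf is checked directly. Any other tip has two small children and is checked using (5). One test therefore makes $O(\log N)$ recursive calls on each maximal small subtree, and no other recursive calls.

**Eliminating candidates.** For a big node $w$, let $\mathrm{Box}_w(z)$ be the set of $z'\in I^{q-1}$ such that, for each fork $v$ strictly above $w$,

- $z'_v\ge z_v$ if $w$ is in the left subtree of $v$, and
- $z'_v\le z_v$ if $w$ is in the right subtree of $v$.

**Lemma B.1.** *If $z$ fails at $\tau$, then every $z'\in\mathrm{Box}_\tau(z)$ fails at $\tau$.*

*Proof.* The root has the same target under $z$ and $z'$. By the monotonicity of $A_v$, $B_v$ and $P_v$, the inclusion $W_v(z')\subseteq W_v(z)$ is preserved at each step along the path to $\tau$. Finally, $\mathrm{win}(\tau,\cdot)$ is nondecreasing. ∎

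**Lemma B.2.** *For every nonempty $Z\subseteq I^{q-1}$, there is a $z\in I^{q-1}$ with $|Z\cap\mathrm{Box}_\tau(z)|\ge|Z|/q$ for every tip $\tau$.*

*Proof.* Let $q_v$ be the number of tips in the subtree of $v$. We choose the coordinates of $z$ from the top down. The set $Z_v=Z\cap\mathrm{Box}_v(z)$ depends only on coordinates above $v$, and we maintain $|Z_v|\ge|Z|q_v/q$. This holds at the root and is preserved at links.

At a fork $v$ with children $L,R$, let $z_v$ be the largest $t\in I$ such that at least a $q_L/q_v$ fraction of $Z_v$ has $v$-coordinate at least $t$. Such a $t$ exists, since $-\ell$ qualifies. Then $|Z_L|\ge|Z_v|q_L/q_v$. By maximality, less than a $q_L/q_v$ fraction has $v$-coordinate greater than $z_v$. Since $q_v=q_L+q_R$, we also get $|Z_R|\ge|Z_v|q_R/q_v$. ∎

**The algorithm.** Start with $Z=I^{q-1}$ and repeat the following steps.

1. If $Z$ is empty, return $0$.
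2. Compute the vector $z$ of Lemma B.2 and test it. If it is a certificate, return $1$.
3. Otherwise, choose a tip $\tau$ at which $z$ fails, and remove $\mathrm{Box}_\tau(z)$ from $Z$.

By Lemma B.1, no certificate is ever removed, so the answer is correct. Initially $|Z|<(2\ell+1)^K$, and each removal multiplies $|Z|$ by at most $1-1/K\le e^{-1/K}$. Hence there are at most
$$\rho=\lceil K^2\ln(2\ell+1)\rceil$$
tests.

We store $Z$ as the list of removed boxes. Checking emptiness and finding the quantiles of Lemma B.2 by binary search takes $O(K\log N)$ counting queries per round. Each query asks for the size of the intersection of $Z$ with one further box. Each box involved imposes at most one inequality on each coordinate. Together they divide each axis into at most $\rho+2$ intervals, and hence divide $I^{q-1}$ into at most $(\rho+2)^K$ cells. Every cell lies entirely inside or entirely outside every box. We answer the query by testing one point of each cell and adding up the sizes of the cells that qualify.

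**Running time.** We may assume $N\ge4$. Let $\lambda=\log_2N$ and
$$K=\max\{2,\lfloor\lambda/(\log_2\lambda)^2\rfloor\}.$$
Then $\rho=O(\lambda^3)$ and $(\rho+2)^K=2^{O(\lambda/\log\lambda)}=N^{o(1)}$. All counts have $O(K\lambda)$ bits. Storing targets as bit vectors, a call with $\nu$ leaves takes time $\nu\ell N^{o(1)}$, not including its recursive calls.

It makes at most $M=O(\rho\lambda)=O(\lambda^4)$ calls on each maximal small subtree. These subtrees are disjoint, and each has at most $\nu/K$ leaves. So the calls at recursion depth $j$ have at most $M^jN$ leaves in total. The depth is at most
$$D=\lambda/\log_2K=(1+o(1))\,\lambda/\log_2\lambda.$$
Since $M^D=N^{4+o(1)}$, the total time is at most $(D+1)M^DN\ell N^{o(1)}\le N^{6+o(1)}$. ∎

### B.2 Proof of Theorem 4.5

**Membership.** Evaluate (1) and (2) depth first on $U_{\emptyset,\emptyset}(G)$, generating its nodes as needed. A stack frame holds a node of $G$, the sets $S,T,W$ and a constant number of counters, including the running maximum and minimum needed for $F$. The depth is $O(m)$, so polynomial space suffices.

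**Construction.** Deciding a formula $Q_1z_1\cdots Q_bz_b\,\varphi$, with $\varphi$ in 3-CNF, is PSPACE-complete (Stockmeyer 1976). Given such a formula, we use Players $1$ and $2$ and a player $p_j=j+2$ for each variable. The outcomes are $\top$, $\bot$, and two outcomes $a_j,e_j$ for each variable. Let
$$W^*=\{\top\}\cup\{a_j:Q_j=\exists\}\cup\{e_j:Q_j=\forall\}.$$
Player 1 ranks $W^*$ above all other outcomes, and Player 2 ranks it below all other outcomes. Player $p_j$ has utility $1$ for $a_j$ and $2$ for $e_j$. All remaining comparisons are arbitrary.

Turn $\varphi$ into a tree $H_{b+1}$ by giving disjunctions to Player 1 and conjunctions to Player 2. Replace each literal $z_j$ by $p_j[\top,\bot]$ and each literal $\neg z_j$ by the leaf $a_j$. For $j=b,\dots,1$, let
$$H_j=\begin{cases}1[e_j,H_{j+1}]&\text{if }Q_j=\exists,\\2[e_j,H_{j+1}]&\text{if }Q_j=\forall.\end{cases}$$
The game is $G=\langle1\rangle\langle2\rangle\langle p_1\rangle\cdots\langle p_b\rangle H_1$. We set $\theta=\ell-|W^*|+1$, so the question is whether $\mathrm{out}(G)\in W^*$.

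**Correctness.** For a partial assignment $\alpha\in\{0,1\}^j$, define
$$S_\alpha=\{1\}\cup\{p_h:\alpha_h=1\},\qquad T_\alpha=\{2\}\cup\{p_h:\alpha_h=0\},\qquad \Gamma_\alpha=U_{S_\alpha,T_\alpha}(\langle p_{j+1}\rangle\cdots\langle p_b\rangle H_1).$$
Let $W_\alpha$ agree with $W^*$, except that for $h\le j$ it contains $a_h$ exactly when $\alpha_h=0$. Put $w_\alpha=\mathrm{win}(\Gamma_\alpha,W_\alpha)$.

By Theorem 3.5 and two applications of Corollary 3.6(3), $\mathrm{out}(G)\in W^*$ if and only if $w_\alpha=1$ for the empty assignment $\alpha$. We show by downward induction on $j$ that $w_\alpha$ is the truth value of $Q_{j+1}z_{j+1}\cdots Q_bz_b\,\varphi$ under $\alpha$.

If $j=b$, then $\Gamma_\alpha$ has no free nodes. Each leaf $e_h$ is a loss for the side that can choose it, so these leaves have no effect. Max wins at a literal $z_h$ exactly when $p_h\in S_\alpha$, and at a literal $\neg z_h$ exactly when $a_h\in W_\alpha$. Thus $w_\alpha=\varphi(\alpha)$.

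For the induction step, we use the following observation.

($*$) Let $\beta\in\{0,1\}^j$. Suppose $W$ agrees with $W^*$ on $e_1,\dots,e_{j-1}$ and disagrees on $e_j$. Then $\mathrm{win}(\Gamma_\beta,W)$ is $1$ if $Q_j=\exists$ and $0$ if $Q_j=\forall$.

Indeed, in every copy of $H_1$ in $\Gamma_\beta$, the leaves $e_1,\dots,e_{j-1}$ have no effect, and $e_j$ is a win for the side that can choose it. So all these copies have the stated value. By (1), Max wins $W$ in a contest exactly when its value for $\sigma_{i,W}$ is positive. Hence, by (2), a free node whose children have the same value of $\mathrm{win}(\cdot,W)$ has that value too. This proves ($*$).

Now let $\alpha\in\{0,1\}^{j-1}$. Then $\Gamma_\alpha=p_j[\Gamma_{\alpha1},\Gamma_{\alpha0}]$, $W_{\alpha1}=W_\alpha\setminus\{a_j\}$ and $W_{\alpha0}=W_\alpha\cup\{a_j\}$. By Corollary 3.6(2), $w_\alpha=1$ if and only if some $r$ satisfies
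$$\mathrm{win}(\Gamma_{\alpha1},W_\alpha\setminus D_r)=1\quad\text{and}\quad\mathrm{win}(\Gamma_{\alpha0},W_\alpha\cup D_r)=1.\tag{6}$$
Here $D_0=\emptyset$, $D_1=\{a_j\}$ and $D_2=\{a_j,e_j\}$.

*Case 1: $Q_j=\forall$.* Here $a_j\notin W_\alpha$ and $e_j\in W_\alpha$. For $r\ge2$, we have $W_\alpha\setminus D_r\subseteq W_\alpha\setminus\{e_j\}$, so the first condition fails by ($*$) and monotonicity. For $r=1$, (6) says that $w_{\alpha1}=w_{\alpha0}=1$. For $r=0$, the first condition is the same as for $r=1$, and the second is at least as strong. Hence $w_\alpha=w_{\alpha1}\wedge w_{\alpha0}$.

*Case 2: $Q_j=\exists$.* Here $a_j\in W_\alpha$ and $e_j\notin W_\alpha$. If (6) holds with $r=0$, its second condition gives $w_{\alpha0}=1$. If it holds with $r\ge1$, its first condition gives $w_{\alpha1}=1$ by monotonicity.

Conversely, if $w_{\alpha0}=1$, then (6) holds with $r=0$ by Corollary 3.6(1). If $w_{\alpha1}=1$, then (6) holds with $r=2$: the first target is $W_{\alpha1}$, and the second is $W_\alpha\cup\{e_j\}$, which Max wins by ($*$). Hence $w_\alpha=w_{\alpha1}\vee w_{\alpha0}$.

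This completes the induction and proves PSPACE-hardness. The game has $k=b+2$ contracts and $O(b+|\varphi|)$ nodes. Taking all quantifiers to be existential, a $2^{o(k)}m^{O(1)}$ algorithm would solve 3-SAT in time $2^{o(b)}$, contradicting ETH. ∎

## C Proofs for Section 5 (Imperfect-Information Games)

Let $E_k=H$ and $E_{j-1}=C_j(E_j)$, so that $E_0$ is the expanded game. The game $E_j$ consists of an upper tree, whose nodes belong to Players $j+1,\dots,k$, with copies of $H$ attached below. In each copy, the cuts $x_{j+1},\dots,x_k$ are already fixed.

A player $i\le j$ has no nodes in the upper tree. Her cut $c_i$ of $E_j$ therefore assigns an arbitrary element of $X_i$ to each copy, where choices at nodes that were already deleted have no effect. Given $c_1,\dots,c_j$, each copy is resolved by $g$ and the upper tree by backward induction. Call the result $\mathrm{out}_j(c_1,\dots,c_j)$. In particular, $\mathrm{out}_k=g$.

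For a list $\mathbf Q=(Q_j,\dots,Q_1)\in\{\max,\min\}^j$ and a score $s$, define
$$V_{\mathbf Q}(s)=\mathop{Q_j}_{c_j}\cdots\mathop{Q_1}_{c_1}\ s(\mathrm{out}_j(c_1,\dots,c_j)).$$
As in (1), $V_{\mathbf Q}(s)\ge t$ if and only if $V_{\mathbf Q}(\mathbf 1_{\{s\ge t\}})=1$. Player 1's equilibrium utility is $V_{(\max)}(u_1)$.

**Lemma C.1.** *Let $\mathbf Q$ have length $j<k$, and let $\sigma=\sigma_{j+1,W}$. Then*
$$V_{\mathbf Q}(\mathbf 1_W)=1\iff V_{(\max,\mathbf Q)}(\sigma)+V_{(\min,\mathbf Q)}(\sigma)>0.$$

*Proof.* The root of $E_j$ belongs to Player $j+1$ and has a subtree for each of her cuts $c$ of $E_{j+1}$. For $i\le j$, a cut $c_i$ of $E_j$ is an arbitrary tuple $(c_i^c)_c$ of cuts of $E_{j+1}$. By Lemma 3.1,
$$\mathbf 1_W(\mathrm{out}_j(c_1,\dots,c_j))=F\Big(\big(\sigma(\mathrm{out}_{j+1}(c_1^c,\dots,c_j^c,c))\big)_c\Big).$$
Use Lemma 3.2 to move $Q_1$ inside $F$, then $Q_2$, and so on up to $Q_j$. The argument indexed by $c$ becomes
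$$\mathop{Q_j}_{c_j^c}\cdots\mathop{Q_1}_{c_1^c}\ \sigma(\mathrm{out}_{j+1}(c_1^c,\dots,c_j^c,c)).$$
Its maximum over $c$ is $V_{(\max,\mathbf Q)}(\sigma)$, and its minimum is $V_{(\min,\mathbf Q)}(\sigma)$. The claim follows from the definition of $F$. ∎

**Proof of Theorem 5.1.**

*Membership.* By Lemma C.1, the statement $V_{\mathbf Q}(\mathbf 1_W)=1$ is equivalent to
$$\bigvee_{t=-\ell}^{\ell}\Big(V_{(\max,\mathbf Q)}(\mathbf 1_{\{\sigma\ge t\}})=1\ \wedge\ V_{(\min,\mathbf Q)}(\mathbf 1_{\{\sigma\ge1-t\}})=1\Big).$$
Start from $V_{(\max)}(\mathbf 1_{\{u_1\ge\theta\}})=1$ and apply this equivalence through $k-1$ levels. We obtain a monotone formula with $(4\ell+2)^{k-1}$ atoms. Reading max as $\exists$ and min as $\forall$, each atom has the form
$$Q_kx_k\in X_k\ \cdots\ Q_2x_2\in X_2\ \ \exists x_1\in X_1:\ g(x_1,\dots,x_k)\in W'$$
for an explicitly computed set $W'$.

If the quantifiers alternate throughout, the atom is a $\Sigma_k^p$ predicate for odd $k$ and a $\Pi_k^p$ predicate for even $k$. Otherwise, it has at most $k-1$ blocks and lies in both classes. For fixed $k$, the formula has constant depth and polynomial size. Both classes are closed under conjunctions and disjunctions of polynomially many instances, so membership follows.

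For unbounded $k$, we evaluate the same formula and its atoms depth first in polynomial space. PSPACE-hardness follows from Theorem 4.5.

*Hardness for fixed $k$.* Consider a formula $Q_ky_k\cdots\forall y_2\exists y_1\,\varphi$. Each $y_i$ is a block of variables, existential for odd $i$ and universal for even $i$, and $\varphi$ is built from literals by conjunction and disjunction. Deciding such formulas is $\Sigma_k^p$-complete for odd $k$ and $\Pi_k^p$-complete for even $k$ (Stockmeyer 1976; Wrathall 1976). By repeating literals, we may assume that each variable occurs at least twice.

We use the outcomes $\top$ and $\bot$. Among the contract holders, the odd players prefer $\top$ and the even players prefer $\bot$. The tree $H$ is the formula tree of $\varphi$. Disjunctions belong to an additional player who prefers $\top$, and conjunctions to an additional player who prefers $\bot$.

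Each occurrence of a variable of $y_i$ becomes a node of Player $i$. Its two actions set the variable to true or false and lead to the resulting value of the literal. As in Hall-Andersen and Schwartzbach (2021), all occurrences of a variable form one information set. Then $X_i$ is the set of assignments to $y_i$, and $g$ is the truth value of $\varphi$.

Let $W=\{\top\}$, and let $\mathbf Q$ have length $j<k$. If $j+1$ is odd, then $\sigma_{j+1,W}$ takes the values $2$ and $-1$. The sum in Lemma C.1 is then positive exactly when its larger term is positive, so $V_{\mathbf Q}(\mathbf 1_W)=V_{(\max,\mathbf Q)}(\mathbf 1_W)$. If $j+1$ is even, the values are $1$ and $-2$. The sum is then positive exactly when its smaller term is positive, so $V_{\mathbf Q}(\mathbf 1_W)=V_{(\min,\mathbf Q)}(\mathbf 1_W)$.

Applying these identities for $j=1,\dots,k-1$ shows that $V_{(\max)}(\mathbf 1_W)$ is the truth value of the given formula. Thus Player 1 obtains utility $\theta=2$ if and only if the formula is true. ∎
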